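\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the golden gnomon]
{A short solution of Bellman's lost-in-a-forest problem
for the golden gnomon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Temerev and Doria proved that a certain curve made of five segments and
two circular arcs, of length \(C=1.282676\ldots\), is a shortest escape
path from the isosceles triangle with unit legs and apex angle
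\(108^\circ\).  We give a short, self-contained proof of their theorem.

We keep their calibrating measure and apply it to the shortest path
through the vertices of a fixed convex polygon.  There are then two
cases: either the calibration applies directly, or a comparison of
horizontal and vertical travel gives length at least
\(\frac{11}{5}\sin36^\circ>C\).  This removes the minimal
counterexample, the two-gap surgery and the enumeration of contact
orders.  The escape property of the curve is reduced to six numerical
comparisons, and no machine certificate is needed.
\end{abstract}

\subjclass[2020]{Primary 52A40; Secondary 52C15, 49Q10}
\keywords{Lost-in-a-forest problem, escape path, golden gnomon,
support function, calibration}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=6.5,line cap=round,line join=round]
  \draw[thick,fill=black!3]
    (-.8090,.4564)--(.8090,.4564)--(0,-.1314)--cycle;
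  \draw[very thick,red!70!black]
    (-.2341,.4564)--(-.2130,.1661)
    arc[start angle=184.166,end angle=193.689,radius=.5878]
    --(-.1808,0)--(.1808,0)--(.1978,.0697)
    arc[start angle=-13.689,end angle=-4.166,radius=.5878]
    --(.2341,.4564);
  \draw[dotted] (.1978,.0697)--(-.3733,.2088)--(.2130,.1661);
  \fill (-.2341,.4564) circle (.007) node[above] {\(E'\)};
  \fill (.2341,.4564) circle (.007) node[above] {\(E\)};
  \fill (-.1808,0) circle (.007) node[below left] {\(K'\)};
  \fill (.1808,0) circle (.007) node[below right] {\(K\)};
  \fill (-.3733,.2088) circle (.007) node[above] {\(O\)};
\end{tikzpicture}
\caption{The curve \(\Gamma\) in a copy of the golden gnomon.  The dotted
radii bound its right-hand arc.}
\label{fig:path}
\end{figure}

\section{Introduction}

A walker knows the shape of a forest but neither her position nor her
heading.  Bellman asked for the shortest route that is sure to bring her
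to its edge \cite{bellman,finchwetzel}.  We say that a compact set
\emph{escapes} a convex forest if it lies in the interior of no congruent
copy of the forest.  An \emph{escape path} is a rectifiable path whose
image escapes.

The optimum for a strip is Zalgaller's curve \cite{zalgaller}.  For the
equilateral triangle it is Besicovitch's zigzag \cite{besicovitch,cm},
and zigzags remain optimal for isosceles triangles with base angles down
to \(45^\circ\) \cite{mw,movshovich2012}.  For flatter triangles Gibbs
found candidates numerically \cite{gibbs}.  Temerev and Doria \cite{td}
settled the base angle \(36^\circ\), and the purpose of this note is to
simplify their proof.

Throughout,
\[
 \beta=\frac\pi5,\qquad s=\sin\beta,\qquad c=\cos\beta,\qquad
 t=\tan\beta,\qquad f=\frac1{2c}.
\]
The \emph{golden gnomon} is the triangle \(G\) with vertices
\((\pm c,0)\) and \((0,s)\).  It has an axis of symmetry, so it does not
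matter whether congruences include reflections.  Let \(\mathcal E(G)\) be
the infimum of the lengths of its escape paths.

\begin{theorem}[Temerev--Doria]\label{thm:main}
Let \((a,b,\lambda)\) be the unique solution of \eqref{eq:system} with
\(-\beta/2<a<b<0\).  Then
\[
 \mathcal E(G)=C:=2sc\left(\frac{b-a}{c}+\lambda\right),
\]
and the seven-piece curve \(\Gamma\) of \eqref{eq:path} is an escape path
of this length.
\end{theorem}

\begin{remark}
Numerically \(C=1.282676\ldots\).  For the transcendence of \(C\), and
for the reformulation of the theorem as a sharp cover of unit arcs,
see \cite{td}.
\end{remark}

Several ingredients below are due to Temerev and Doria: the exact curve,
the support criterion, the calibrating measure with its unit-disk
``ledger'', and the plan of aligning that measure with a
\(\Lambda\)-configuration and following two anchor points.  The test
direction \((\frac45,\frac35)\) also occurs among their estimates.  The
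\(\Lambda\)-configuration goes back to Coulton and Movshovich \cite{cm},
and reduction to simple polygonal arcs is standard \cite{ww}.  We reprove
everything we use.  Related calibrations have since been applied to
Moser's worm problem by Deng, by Keller, and by Panraksa and Wichiramala,
as recounted in \cite[Section~1.1]{pw}.  We know of no proof of
Theorem~\ref{thm:main} besides the one in \cite{td}.

Three changes shorten the argument.
\begin{enumerate}
\item In \cite{td} a minimal counterexample is obtained by compactness, a
surgery bounds the height of its \(\Lambda\)-configuration, and that
bound is used to exclude fourteen orders of five points.  We work with
the two true support points at once.  The path meets them on opposite
sides of the tip of the \(\Lambda\), so a single estimate, valid at every
height, covers all the bad orders.  The height bound is no longer needed,
and neither is the surgery.
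\item The whole non-atomic part of the measure has mass less than \(1\).
This handles the two ends of a competing path in whatever order their
contacts occur.
\item To show that \(\Gamma\) escapes we only bound its support function
from below, by testing convenient points.  We need not determine its
normal fan or prove that it is convex.
\end{enumerate}

Sections~\ref{sec:curve} and~\ref{sec:attain} give the upper bound, and
Sections~\ref{sec:calibration} and~\ref{sec:proof} the lower bound.
Appendix~\ref{app:order} proves a known lemma on paths through the
vertices of a polygon, and Appendix~\ref{app:data} locates the constants.

\section{The extremal curve}\label{sec:curve}

Identify the plane with \(\mathbb C\), write \(u_\theta=e^{i\theta}\), and
let a dot denote the real inner product.  The mirror image of a point
\(P\) in the vertical axis is \(P'\).  The parameters are defined by
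\begin{equation}\label{eq:system}
\begin{aligned}
 \lambda s&=1+\sin a-f\bigl(\sin(\beta+b)-\sin(\beta+a)\bigr),\\
 \lambda c&=\cos a+f\bigl(\cos(\beta+b)-\cos(\beta+a)\bigr),\\
 \sin b&=f\bigl(\sin(\beta-b)-\sin(\beta-a)\bigr).
\end{aligned}
\end{equation}
For two points \(Q,R\) put
\[
 \Omega(Q,R)=f\bigl(e^{i\beta}Q+e^{-i\beta}R\bigr)
            =\frac{Q+R}2+it\,\frac{Q-R}2 ,
\]
so that for every \(\phi\)
\begin{equation}\label{eq:omega}
 f\,Q\cdot u_{\phi+\pi-\beta}+f\,R\cdot u_{\phi+\pi+\beta}
   =-\Omega(Q,R)\cdot u_\phi .
\end{equation}
Let
\[
 K=(k,0),\qquad E=(w,\,s-tk),\qquad O=\Omega(E',K'),
\]
where \(k,w\) solve the two linear equations
\begin{equation}\label{eq:contacts}
 (K-O)\cdot u_a=s,\qquad (E-O)\cdot u_b=s .
\end{equation}
These place \(K\) and \(E\) on tangents to the circle of radius \(s\)
about \(O\).  Thus there are real numbers \(\tau,d\) with
\begin{equation}\label{eq:tangents}
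 K=O+(s-i\tau)u_a,\qquad E=O+(s+id)u_b .
\end{equation}
The following bounds are proved in Appendix~\ref{app:data}.

\begin{lemma}[the constants]\label{lem:data}
System \eqref{eq:system} has exactly one solution with
\(-\beta/2<a<b<0\), and for it \eqref{eq:contacts} has exactly one
solution.  They satisfy
\[
\begin{gathered}
 -0.2392<a<-0.2386,\qquad -0.0730<b<-0.0724,\qquad 0<\lambda c<0.93,\\
 0.180<k<0.182,\qquad 0.233<w<0.235,\qquad \tau>0.06,\qquad d>0.288 .
\end{gathered}
\]
\end{lemma}

In particular \(b-a<0.167\) and
\begin{equation}\label{eq:Cbound}
 C=2s(b-a+\lambda c)<\tfrac{11}{5}\,s .
\end{equation}
The curve \(\Gamma\), shown in Figure~\ref{fig:path}, runs from \(E'\) to
\(E\) and is symmetric in the vertical axis.  Its right half is
\begin{equation}\label{eq:path}
 [0,K]\ \cup\ [K,\,O+su_a]\ \cup\ \{O+su_\theta:a\le\theta\le b\}\
 \cup\ [O+su_b,\,E].
\end{equation}
The two horizontal halves form one segment, so there are seven pieces.

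\begin{remark}[agreement with the original data]
The triple of \cite{td} solves the same system \eqref{eq:system} in the
same range, so by uniqueness it is ours.  The contact equations
\cite[(2.3)]{td} say that \(O=\Omega(E',K')\) and \(E_y=s-tK_x\), so the
curve is also the same.
\end{remark}

We shall use \eqref{eq:system} in vector form.  With
\(J=\int_a^bu_\phi\,d\phi\) and
\(J_\pm=f\int_a^bu_{\pm\beta-\phi}\,d\phi\), we have
\begin{equation}\label{eq:chain}
 i\lambda c+J_+=iu_b,\qquad iu_b+J=iu_a,\qquad
 iu_a+J_-=(1-\lambda s,\ \lambda c).
\end{equation}
The middle identity is an integration, and the last restates the first
two equations of \eqref{eq:system}.  The real part of the first identity
is the third equation.  Its imaginary part follows from the other two
identities, because \(J_++J+J_-=J+\overline J\) is real.

\begin{lemma}[length]\label{lem:length}
The curve \(\Gamma\) has length \(C\).
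\end{lemma}

\begin{proof}
For \((Q,R)=(E',K')\), identity \eqref{eq:omega} reads
\(fE\cdot u_{\beta-\phi}+O\cdot u_\phi+fK\cdot u_{-\beta-\phi}=0\).
Integrate it over \([a,b]\), and substitute \eqref{eq:chain} and
\eqref{eq:tangents}:
\[
\begin{aligned}
 0&=E\cdot J_++O\cdot J+K\cdot J_-\\
  &=(E-O)\cdot iu_b+(O-K)\cdot iu_a-\lambda c(s-tk)+k(1-\lambda s)
   =d+\tau+k-\lambda sc .
\end{aligned}
\]
Hence \(\len\Gamma=2\bigl(k+\tau+s(b-a)+d\bigr)=C\).
\end{proof}

\section{The support inequality and attainment}\label{sec:attain}

For a nonempty compact set \(X\), let
\(h_X(\theta)=\max_{P\in X}P\cdot u_\theta\) and
\[
 \Phi_X(\phi)=h_X(\phi)+f\,h_X(\phi+\pi-\beta)+f\,h_X(\phi+\pi+\beta).
\]

\begin{lemma}[escape criterion]\label{lem:escape}
The set \(X\) escapes \(G\) if and only if \(\Phi_X(\phi)\ge s\) for all
\(\phi\).
\end{lemma}

\begin{proof}
Let \(n_0,n_1,n_2\) be the unit vectors at angles \(\phi\),
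\(\phi+\pi-\beta\), \(\phi+\pi+\beta\).  A triangle given by the three
inequalities \(P\cdot n_j\le q_j\) is similar to \(G\), with base normal
\(n_0\).  Since \(n_0=-f(n_1+n_2)\), its apex \(A\) satisfies
\(A\cdot n_0=-f(q_1+q_2)\), so its height is \(q_0+fq_1+fq_2\).  The
copies of \(G\) are the triangles of this form with height \(s\).  Such a
copy contains \(X\) in its interior when each \(q_j\) exceeds the
corresponding support value of \(X\).  Numbers \(q_j\) with these
properties exist exactly when \(\Phi_X(\phi)<s\).
\end{proof}

\begin{proposition}[attainment]\label{prop:attain}
The curve \(\Gamma\) escapes \(G\).
\end{proposition}

\begin{proof}
By symmetry \(\Phi_\Gamma(\pi-\phi)=\Phi_\Gamma(\phi)\), so we may assume
\(|\phi|\le\pi/2\).  By \eqref{eq:omega}, any three points \(P,Q,R\) of
\(\Gamma\) give a lower bound
\begin{equation}\label{eq:test}
 \Phi_\Gamma(\phi)\ge v\cdot u_\phi,\qquad v=P-\Omega(Q,R).
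\end{equation}
We use the following five triples, and afterwards treat the two intervals
that they omit.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 &\text{range of }\phi&P,Q,R&v\\ \hline
1&{[-\frac\pi2,\ \beta-\frac\pi2]}&K,E,E'&(k,\ -s-t(w-k))\\
2&{[\beta-\frac\pi2,\ -\beta-b]}&K,E',E'&(k+w,\ tk-s)\\
3&{[-\beta-a,\ a]}&K,E',K'&(s-i\tau)u_a\\
4&{[b,\ 0.83]}&E,E',K'&(s+id)u_b\\
5&{[0.83,\ \frac\pi2]}&E,K',K&(w,\ s)
\end{array}
\]
We also use an \emph{endpoint rule}: if \(v\cdot u_\phi\ge r>0\) at both
ends of an interval shorter than \(\pi\), then this holds throughout the
interval.  Indeed, each intermediate unit vector is a nonnegative
combination of the two extreme ones, with coefficient sum at least \(1\).

\smallskip\noindent\emph{Rows 1 and 2.}
At \(-\pi/2\) the bound is \(s+t(w-k)>s\).  At \(\beta-\pi/2\) both rows
give \(s(c+w)>s\).  At \(-\beta-b\) the bound is
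\[
 (k+w)\cos(\beta+b)+(s-tk)\sin(\beta+b)
  >0.413\times0.849+0.455\times0.527>0.59>s .
\]
The endpoint rule finishes both rows.

\smallskip\noindent\emph{Rows 3, 4 and 5.}
Here \(v\cdot u_\phi=s\cos\psi+r\sin\psi\), where \((r,\psi)\) is
respectively \((\tau,a-\phi)\), \((d,\phi-b)\) and \((w,\pi/2-\phi)\).
This is at least \(s\) if \(0\le\psi<\pi\) and \(s\tan(\psi/2)\le r\).
In the three rows \(\psi\) is at most \(0.152\), \(0.903\) and \(0.742\),
and
\[
 s\tan0.076<0.045<\tau,\qquad s\tan0.4515<0.286<d,\qquad
 s\tan0.371<0.229<w .
\]

\smallskip\noindent\emph{The two remaining intervals.}
For \(\phi\in[a,b]\), the triple \(O+su_\phi,E',K'\) gives exactly \(s\)
in \eqref{eq:test}.  For \(\phi\in[-\beta-b,-\beta-a]\), put
\(\theta=\phi+\pi+\beta\in[\pi-b,\pi-a]\).  The point \(R=O'+su_\theta\)
lies on the left arc, and the triple \(K,E',R\) gives the bound
\[
 \bigl(K-\Omega(E',O')\bigr)\cdot u_\phi+fs .
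\]
By \eqref{eq:contacts}, \(R\cdot u_\theta\) equals \(E'\cdot u_\theta\) at
the left end of the interval and \(K'\cdot u_\theta\) at the right end.
At these ends the bound therefore agrees with rows 2 and 3, and so is at
least \(s\).  Now apply the endpoint rule with \(r=(1-f)s>0\).
\end{proof}

\section{The calibration}\label{sec:calibration}

Let \(I=[-3\pi/2,\pi/2]\), regarded as an interval with two distinct
ends.  Define a positive measure \(\mu\) on \(I\) as follows.  On
\([-\pi/2,\pi/2]\) it has five pieces:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
 \{\beta-\frac\pi2\}&{[-\beta-b,-\beta-a]}&{[a,b]}&
 {[\beta-b,\beta-a]}&\{\frac\pi2\}\\ \hline
 \text{mass }\lambda&\text{density }f&\text{density }1&
 \text{density }f&\text{mass }\lambda c
\end{array}
\]
They are disjoint and in increasing order, because \(-\beta/2<a<b<0\).
Extend \(\mu\) to \(I\) by the symmetry \(\theta\mapsto-\pi-\theta\),
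which sends \(u_\theta\) to its mirror image.  Thus \(\mu\) has four
atoms, at the two ends of \(I\) and at \(-\pi/2\pm\beta\).  Comparing
terms gives
\begin{equation}\label{eq:fold}
 \int_Ih_X\,d\mu
 =2\lambda c\,\Phi_X(\pi/2)
  +\int_a^b\bigl(\Phi_X(\phi)+\Phi_X(\pi-\phi)\bigr)\,d\phi .
\end{equation}
If \(X\) escapes, the right side is at least \(2s(\lambda c+b-a)=C\).

For a Borel set \(U\subseteq I\), put \(S(U)=\int_Uu_\theta\,d\mu\).
Call \(U\) \emph{safe} if it is an initial interval of \(I\), or contains
none of the four atoms, or contains all four.

\begin{lemma}[ledger bound]\label{lem:ledger}
We have \(S(I)=0\), and \(|S(U)|\le1\) for every safe set \(U\).
\end{lemma}

\begin{proof}
Add the five pieces from right to left.  By \eqref{eq:chain} the
successive values of \(S\) are
\[
 i\lambda c,\qquad iu_b,\qquad iu_a,\qquad
 (1-\lambda s,\ \lambda c),\qquad (1,0).
\]
The other half of \(I\) contributes \((-1,0)\).  Hence \(S(I)=0\), and
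complementary sets have the same \(|S|\).  The non-atomic part of \(\mu\)
has mass \(2(1+2f)(b-a)<0.75\).  This settles the sets that contain no
atom or all four.

By complementation and symmetry, it remains to treat a terminal interval
\(U\) contained in \([-\pi/2,\pi/2]\).  Then \(S(U)\) is \(0\), or
\((1,0)\), or a unit vector \(iu_\theta\) with \(a\le\theta\le b\), or
one of
\[
 iu_b-f\int_{\beta-b}^{\theta}u_\psi\,d\psi
 \quad(\beta-b\le\theta\le\beta-a),\qquad
 iu_a+f\int_{\theta}^{-\beta-a}u_\psi\,d\psi
 \quad(-\beta-b\le\theta\le-\beta-a).
\]
Each of the last two is a unit vector \(z\) plus an integral of unit
vectors with total weight \(r\le f(b-a)<0.11\).  The inner products of
these vectors with \(z\) are \(-\sin(\psi-b)\) and \(-\sin(a-\psi)\)
respectively.  Both angles lie in
\([\beta+2a,2\beta]\subset[0.14,\pi/2]\), so the inner products are less
than \(-0.1\).  Therefore \(|S(U)|^2\le1-0.2r+r^2\le1\).
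\end{proof}

\begin{proposition}[calibration principle]\label{prop:calibration}
Let \(P_0,\dots,P_n\) be the vertices, in any order, of a convex polygon
\(H\) that escapes \(G\).  For each \(\theta\in I\) choose a vertex
\(V(\theta)\) with \(V(\theta)\cdot u_\theta=h_H(\theta)\).  If all the
sets
\[
 U_j=\bigl\{\theta\in I:V(\theta)\in\{P_0,\dots,P_{j-1}\}\bigr\},
 \qquad 1\le j\le n,
\]
are safe, then the path \(P_0P_1\cdots P_n\) has length at least \(C\).
\end{proposition}

\begin{proof}
The function \(V\) is a step function, and
\(V=P_n-\sum_j\mathbf1_{U_j}\,(P_j-P_{j-1})\).  By \eqref{eq:fold} and
Lemma~\ref{lem:ledger},
\[
 C\le\int_IV(\theta)\cdot u_\theta\,d\mu
  =-\sum_{j=1}^nS(U_j)\cdot(P_j-P_{j-1})
  \le\sum_{j=1}^n|P_j-P_{j-1}| .\qedhere
\]
\end{proof}

\section{The proof in two cases}\label{sec:proof}

From now on a polygon is convex with nonempty interior, and its vertices
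are its extreme points.  A \emph{vertex path} joins all the vertices by
segments in some order, using each once.  There are finitely many such
paths, so a shortest one exists.  We write \(P\prec Q\) if the path
visits \(P\) before \(Q\), and \(P\preceq Q\) to allow \(P=Q\).  The next
lemma is proved in Appendix~\ref{app:order}.

\begin{lemma}[visiting order]\label{lem:order}
Let \(P_0P_1\cdots P_n\) be a shortest vertex path of a polygon \(H\).
\begin{enumerate}
\item[(i)] For each \(j\), the set \(\{P_0,\dots,P_{j-1}\}\) consists of
consecutive vertices of \(H\).
\item[(ii)] There are an edge \(FT\) of \(H\) and a vertex \(M\) at
maximal distance from the line \(FT\) such that \(F\prec M\prec T\).
\end{enumerate}
\end{lemma}

\begin{proposition}[polygonal lower bound]\label{prop:lower}
If a polygon \(H\) escapes \(G\), then its vertex paths have length at
least \(C\).
\end{proposition}

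\begin{proof}
Let \(P_0\cdots P_n\) be a shortest vertex path, of length \(L\), and take
\(F,M,T\) from Lemma~\ref{lem:order}.  Apply an isometry so that \(FT\)
lies on the horizontal axis, with \(F\) to the left of \(T\) and \(H\)
below.  List the vertices counterclockwise, from \(F\) to \(T\).  A set of
consecutive vertices that contains \(F\) but not \(T\) is an initial
segment of this list.  Hence
\begin{equation}\label{eq:initial}
 \{P_0,\dots,P_{j-1}\}\text{ is an initial segment of the list whenever }
 F\prec P_j\preceq T .
\end{equation}

Choose supporting vertices \(V(\theta)\), \(\theta\in I\), with
\(V(-3\pi/2)=F\), \(V(-\pi/2)=M\) and \(V(\pi/2)=T\).  As \(\theta\)
increases, \(V(\theta)\) moves forward through the list.  Define the
\emph{anchors}
\[
 Z_1=V(-\pi/2-\beta),\qquad Z_2=V(-\pi/2+\beta).
\]
Then \(Z_1,M,Z_2\) occur in the list in this order, possibly with
coincidences.  Applying \eqref{eq:initial} just after and just before the
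visit to \(M\) gives
\begin{equation}\label{eq:anchors}
 Z_1\preceq M\preceq Z_2 .
\end{equation}

\smallskip\noindent\emph{Case 1: \(F\preceq Z_1\) and \(Z_2\preceq T\).}
The map \(V\) sends the four atoms of \(\mu\) to
\(F\preceq Z_1\preceq Z_2\preceq T\).  So \(U_j\) contains no atom if
\(P_j\preceq F\), and all four if \(T\prec P_j\).  For the other values of
\(j\) it is an initial interval, by \eqref{eq:initial}.  Every \(U_j\) is
safe, and Proposition~\ref{prop:calibration} gives \(L\ge C\).

\smallskip\noindent\emph{Case 2: \(Z_1\prec F\) or \(T\prec Z_2\).}
Reflecting in the vertical axis and reversing the path exchanges these
alternatives.  So, using \eqref{eq:anchors}, we may assume
\[
 Z_1\prec F\prec M\preceq Z_2 .
\]
Let \(y_1,y_2,D\) be the depths of \(Z_1,Z_2,M\) below the horizontal
axis, so that \(0\le y_1,y_2\le D\).  Let \(x\) be the horizontal distance
between the anchors.  Since the anchors support \(H\) in the directions
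\((\mp s,-c)\), the inequality \(\Phi_H(\pi/2)\ge s\) gives
\begin{equation}\label{eq:one}
 tx+y_1+y_2\ge2s .
\end{equation}

The length of a path is at least \(\frac45\) of its total horizontal
travel plus \(\frac35\) of its total vertical travel.  Apply this to the
subpath from \(Z_1\) to \(Z_2\), whose horizontal travel is at least
\(x\).  If \(Z_2\preceq T\), this subpath passes through \(F\) and \(M\),
so its vertical travel is at least \(y_1+2D-y_2\); a further length of at
least \(y_2\) is then needed to reach \(T\).  If \(T\prec Z_2\), the
subpath passes through \(F\), \(M\) and \(T\), so its vertical travel is
at least \(y_1+2D+y_2\).  In either event
\[
 L\ge\frac45x+\frac35y_1+\frac25y_2+\frac65D
  \ge\frac45x+\frac{11}{10}(y_1+y_2),
\]
where we used \(\frac65D\ge\frac12y_1+\frac7{10}y_2\).  Finally
\(t<\frac8{11}\), so \eqref{eq:one} and \eqref{eq:Cbound} give
\[
 L\ge\frac{11}{10}(tx+y_1+y_2)\ge\frac{11}5s>C .\qedhere
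\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:length} and Proposition~\ref{prop:attain}, \(\Gamma\) is
an escape path of length \(C\).  Let \(\gamma\) be any escape path.  If it
lies in a line, then \(\len\gamma\ge2c>C\), because every segment shorter
than the base fits in the interior of \(G\).

Otherwise let \(0<\eps<s/3\).  Choose finitely many points of \(\gamma\),
not all collinear, such that every point of \(\gamma\) is within \(\eps\)
of one of them.  Their convex hull \(H\) satisfies
\[
 \Phi_H\ge\Phi_\gamma-(1+2f)\eps\ge s-3\eps ,
\]
so the dilate of \(H\) by \(s/(s-3\eps)\) escapes.  Since \(\gamma\)
passes through every vertex of \(H\), it is at least as long as some
vertex path of \(H\).  Proposition~\ref{prop:lower} now gives
\(\len\gamma\ge(1-3\eps/s)\,C\).  Let \(\eps\to0\).
\end{proof}

\appendix

\section{Proof of the visiting-order lemma}\label{app:order}

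Both parts of Lemma~\ref{lem:order} are known.  Part (i) is the usual
uncrossing argument; compare \cite[Lemma~2]{aww}.  Consequences of
uncrossing like \eqref{eq:anchors} are also used in \cite[Section~4]{pw}.
Part (ii) is the \(\Lambda\)-property of \cite[Theorem~5.1]{cm}; for other
proofs and extensions see \cite{aww,movshovich2015}.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
(i) Suppose two links \(P_pP_{p+1}\) and \(P_qP_{q+1}\) with \(p+1<q\)
meet.  They are then the diagonals of a convex quadrilateral.  Reversing
the part of the path from \(P_{p+1}\) to \(P_q\) replaces them by two
opposite sides, which shortens the path.  Hence no such links meet, and
the subpaths \(P_0\cdots P_{j-1}\) and \(P_j\cdots P_n\) are disjoint.  If
the vertices of the first were not consecutive, two of them would
alternate around \(\partial H\) with two vertices of the second.  Both
subpaths lie in \(H\), so they would meet by the Jordan curve theorem.

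(ii) Turn a pair of parallel support lines of \(H\) through a half-turn,
starting from a direction parallel to no edge.  Record the ordered pair of
vertices that they touch.  This pair changes in finitely many moves.  In
each move one member passes from one end of an edge to the other, while
the other member stays on the opposite support line.  (If both lines reach
edges at once, make the two moves in succession.)  The two members are
always distinct, and at the end they have been exchanged.  So some move
reverses their order under \(\prec\).  In that move the stationary vertex
\(M\) is visited between the two ends of the edge, which we name \(F\) and
\(T\) in visiting order.
\end{proof}

\section{Exact data and numerical bounds}\label{app:data}

We prove Lemma~\ref{lem:data}.  To six decimals, \(s=0.587785\),
\(c=0.809017\), \(t=0.726543\) and \(f=0.618034\).

\subsection{The angles}

Put \(m=(a+b)/2\) and \(\delta=(b-a)/2\).  In the prescribed range,
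\(-\pi/10<m<0\) and \(0<\delta<\pi/20\).  By the sum-to-product formulas,
the three expressions \(f(\cdots)\) in \eqref{eq:system} are
\[
 \sin\delta\,(\cos m-t\sin m),\qquad
 -\sin\delta\,(\sin m+t\cos m),\qquad
 -\sin\delta\,(\cos m+t\sin m).
\]
The third equation thus becomes
\(\sin m\,(\cos\delta+t\sin\delta)=-2\cos m\sin\delta\).  Using it to
simplify the first, we find that \eqref{eq:system} is equivalent to
\[
 \tan m=-\rho(\delta),\qquad
 \lambda c=\cos m\,(\cos\delta-t\sin\delta),\qquad
 \lambda s=1-4\cos m\sin\delta,
\]
where \(\rho(\delta)=2\sin\delta/(\cos\delta+t\sin\delta)\).  The first
two of these determine \(m\) and \(\lambda\) from \(\delta\).  The last
then reads
\begin{equation}\label{eq:delta}
 (4-t^2)\sin\delta+t\cos\delta=\sqrt{1+\rho(\delta)^2}.
\end{equation}
Squaring and clearing denominators would turn this into a quartic in
\(\tan\delta\), but we do not need that form.

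On \([0,\pi/20]\) the left side of \eqref{eq:delta} has derivative greater
than \(3.4\times0.98-0.73\times0.16>3\).  There
\(\cos\delta+t\sin\delta=\cos(\beta-\delta)/c\ge1\), so the derivative of
\(\rho\), namely \(2(\cos\delta+t\sin\delta)^{-2}\), lies in \((0,2]\).
The right side therefore has derivative at most \(2\), and
\eqref{eq:delta} has at most one root.  To five decimals we have
\[
\begin{array}{c|c|c|c|c}
 \delta&\text{left side}&\text{right side}&\rho&\arctan\rho\\ \hline
 0.0830&1.01190&1.01223&0.15690&0.15563\\
 0.0832&1.01258&1.01229&0.15726&0.15598
\end{array}
\]
So the root exists, with \(0.0830<\delta<0.0832\) and
\(-0.1560<m<-0.1556\).  This gives the stated bounds on \(a=m-\delta\) and
\(b=m+\delta\), which lie in the prescribed range.  It also gives
\(0<\lambda c<0.988\times0.94<0.93\).

\subsection{The points}

From its definition,
\(O=\frac12\bigl(-w-(1-t^2)k-ts,\ s-tw\bigr)\).  Hence
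\eqref{eq:contacts} is the system
\[
\begin{aligned}
 \bigl((3-t^2)\cos a\bigr)k+(\cos a+t\sin a)\,w&=s(2-t\cos a+\sin a),\\
 \bigl((1-t^2)\cos b-2t\sin b\bigr)k+(3\cos b+t\sin b)\,w
   &=s(2-t\cos b-\sin b).
\end{aligned}
\]
By the bounds on \(a\) and \(b\), its six entries are within \(0.001\) of
those of
\[
 2.402\,k+0.800\,w=0.622,\qquad 0.576\,k+2.939\,w=0.792 .
\]
In each row of the exact system the diagonal coefficient exceeds the other
one by at least \(1.6\), so there is a unique solution.  At
\((0.181,0.234)\) both exact equations hold with error less than
\(0.0015\).  Each coordinate of the solution therefore differs from that
point by less than \(0.0015/1.6<0.001\).  Finally, the vertical components
of \eqref{eq:tangents} give
\[
\begin{aligned}
 \tau\cos a&=s\bigl(\tfrac12+\sin a\bigr)-\tfrac12tw
   >0.5877\times0.26-0.7266\times0.1175>0.06,\\
 d\cos b&=s\bigl(\tfrac12-\sin b\bigr)-t\bigl(k-\tfrac12w\bigr)
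   >0.5877\times0.5723-0.7266\times0.0655>0.288 .
\end{aligned}
\]
Both cosines lie in \((0,1)\), so \(\tau>0.06\) and \(d>0.288\).  This
proves Lemma~\ref{lem:data}.\qed

\begin{thebibliography}{99}

\bibitem{aww}
J.~R. Alexander, J.~E. Wetzel and W.~Wichiramala,
\emph{The \(\Lambda\)-property of a simple arc}, arXiv:1907.06155 (2019).

\bibitem{bellman}
R.~Bellman, \emph{Minimization problem},
Bull. Amer. Math. Soc. \textbf{62} (1956), 270.

\bibitem{besicovitch}
A.~S. Besicovitch, \emph{On arcs that cannot be covered by an open
equilateral triangle of side 1}, Math. Gaz. \textbf{49} (1965), 286--288.

\bibitem{cm}
P.~Coulton and Y.~Movshovich, \emph{Besicovitch triangles cover unit arcs},
Geom. Dedicata \textbf{123} (2006), 79--88.

\bibitem{finchwetzel}
S.~R. Finch and J.~E. Wetzel, \emph{Lost in a forest},
Amer. Math. Monthly \textbf{111} (2004), 645--654.

\bibitem{gibbs}
P.~Gibbs, \emph{Lost in an isosceles triangle}, preprint (2016).

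\bibitem{movshovich2012}
Y.~Movshovich, \emph{Besicovitch triangles extended},
Geom. Dedicata \textbf{159} (2012), 99--107.

\bibitem{movshovich2015}
Y.~Movshovich, \emph{On \(\Lambda\)-positioning of an arc between two
parallel support lines}, arXiv:1508.00555 (2015).

\bibitem{mw}
Y.~Movshovich and J.~E. Wetzel, \emph{Escape paths of Besicovitch
triangles}, J. Comb. \textbf{2} (2011), 413--433.

\bibitem{pw}
C.~Panraksa and W.~Wichiramala, \emph{A one-sided chord trim of Wetzel's
sector covers unit arcs}, arXiv:2611.16204 (2026).

\bibitem{td}
A.~Temerev and A.~Doria, \emph{The exact solution of Bellman's
lost-in-a-forest problem for the golden gnomon}, arXiv:2607.24483 (2026).

\bibitem{ww}
J.~E. Wetzel and W.~Wichiramala, \emph{A covering theorem for families of
sets in \(\mathbb R^d\)}, J. Comb. \textbf{1} (2010), 69--75.

\bibitem{zalgaller}
V.~A. Zalgaller, \emph{How to get out of the woods? On a problem of
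Bellman} (in Russian), Mat. Prosveshchenie \textbf{6} (1961), 191--195.

\end{thebibliography}

\end{document}
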